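\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Sharkovskii theorem for contracting grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gierzkiewicz and Zgliczy\'nski proved that an $N$-dimensional map with an $n$-periodic orbit enclosed in a contracting grid has all the periods $m\triangleright n$ of the Sharkovskii order. We derive this in two short steps from the classical theorems of Sharkovskii and Brouwer, each applied once.

The Sharkovskii theorem is applied to a model map which is flat around its $n$-periodic orbit and expanding elsewhere, so that least periods can be read from itineraries. Neither the details of its proof nor the theory of covering relations is needed.
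\end{abstract}

\maketitle

\section{Introduction}

The periods of an interval map obey the following classical rule \cite{Sh}.

\begin{theorem}[Sharkovskii]\label{th:shar}
Let $\triangleleft$ be the strict order on the positive integers given by
\[
3\triangleleft 5\triangleleft 7\triangleleft\dots\triangleleft
2\cdot 3\triangleleft 2\cdot 5\triangleleft\dots\triangleleft
2^2\cdot 3\triangleleft 2^2\cdot 5\triangleleft\dots\triangleleft
2^3\triangleleft 2^2\triangleleft 2\triangleleft 1 .
\]
A continuous self-map of a compact interval with a point of least period $n$ has a point of least period $m$ for each $m\triangleright n$.
\end{theorem}

A rotation of a disc shows that the rule fails in higher dimensions. Zgliczy\'nski \cite{Z1,Z2} showed that the forced periods survive sufficiently small multidimensional perturbations of an interval map. Gierzkiewicz and Zgliczy\'nski \cite{GZ} replaced smallness by a finite list of inclusions, which they verified by computer for the R\"ossler system. Gierzkiewicz and Szczelina \cite{GS} then extended that method to compact maps of Banach spaces.

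The purpose of this note is to give a simpler proof of the main result of \cite{GZ}.

\begin{theorem}[{\cite[Theorem 2]{GZ}}]\label{th:GZ}
Let $I\subset\mathbb{R}$ be a closed interval, $B=B(0,R)\subset\mathbb{R}^{N-1}$ an open ball, and $F:I\times\overline{B}\to\inte(I\times\overline{B})$ a continuous map with an orbit $(\xi_i,\eta_i)$, $i\in\mathbb{Z}_n$, of least period $n$. Let $\delta_i>0$ be such that the intervals $[\xi_i-\delta_i,\xi_i+\delta_i]\subset I$ are pairwise disjoint and
\[
F\big([\xi_i-\delta_i,\xi_i+\delta_i]\times\overline{B}\big)\subset(\xi_{i+1}-\delta_{i+1},\xi_{i+1}+\delta_{i+1})\times B,
\qquad i\in\mathbb{Z}_n .
\]
Then every $m\triangleright n$ is the least period of some point of $F$.
\end{theorem}

Disjointness is not mentioned in \cite[Theorem 2]{GZ}. However, it is built into the contracting grids used in the proof there, it is explicit in the restatement \cite[Theorem 9]{GS}, and the theorem is false without it (Remark~\ref{rem:disjoint}). We also prove the coordinate-free version, \cite[Theorem 20]{GZ}.

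The obstacle to using Theorem~\ref{th:shar} directly is that a periodic point of an interval map need not have a counterpart of the same least period for $F$. In \cite{GZ} this is overcome by starting from a stronger one-dimensional result, due to Burns and Hasselblatt \cite[Proposition 6.1]{BH}. Their induction is re-examined to show that the loops of intervals it produces are `non-repeating'. These loops are refined to loops of proper coverings and converted to loops of horizontal coverings, and a theorem from \cite{Z1} then gives the periodic points.

The difference here is that we choose an interval map for which the obstacle does not arise. Our map permutes $n$ points in the same way as $F$ and is constant near each of them. This makes its slope at least $2$ in absolute value in the gaps between the flat pieces, so every other periodic orbit has the same least period as its sequence of gaps. One application of Brouwer's theorem gives an orbit of $F$ with that sequence of gaps.

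The tools are old. The relation `$\to$' below defines the Markov graph of \cite{St,BGMY}. Piecewise linear models of a permutation, and the correspondence between their orbits and loops in this graph, are standard in combinatorial dynamics \cite{ALM,Be}, and we do not claim the statement of Lemma~\ref{lem:loop} as new. Lemma~\ref{lem:orbit} is a variant of the itinerary lemma of \cite{Z1}. Elementary proofs of results of that kind were given by Pireddu and Zanolin \cite{PZ} and by Mawhin \cite{Ma}, and our truncation is the usual device for deducing the Poincar\'e--Miranda theorem from Brouwer's. The contribution of this note is the resulting reduction of Theorem~\ref{th:GZ} to the bare statement of Theorem~\ref{th:shar}.

Section~\ref{sec:loops} contains the one-dimensional step and Section~\ref{sec:grids} the multidimensional one. They are combined in Section~\ref{sec:main}. Section~\ref{sec:app} returns briefly to the R\"ossler system.

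\subsection*{Notation}
\begin{itemize}
\item An `$m$-periodic' point or orbit has least period $m$, and $\mathbb{Z}_m=\mathbb{Z}/m\mathbb{Z}$.
\item For compact intervals, $A<A'$ means $\max A<\min A'$.
\item $\sigma$ is a permutation of $\{1,\dots,n\}$ consisting of a single cycle. No number succeeds $1$ in the Sharkovskii order, so we assume $n\ge2$.
\end{itemize}

\section{Loops from the Sharkovskii theorem}\label{sec:loops}

\begin{definition}
For $i,k\in\{1,\dots,n-1\}$ we write $i\to k$ if $[k,k+1]$ is contained in the closed interval with endpoints $\sigma(i)$ and $\sigma(i+1)$. A \emph{primitive $m$-loop} of $\sigma$ is a sequence $i_0\to i_1\to i_2\to\cdots$ which is periodic with least period $m$.
\end{definition}

\begin{lemma}\label{lem:loop}
If $m\triangleright n$, then $\sigma$ has a primitive $m$-loop.
\end{lemma}

\begin{proof}
Let $f$ be the continuous self-map of $[\frac34,n+\frac14]$ which is
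\begin{itemize}
\item equal to $\sigma(i)$ on $[i-\frac14,i+\frac14]$, for $i=1,\dots,n$,
\item affine on $E_i=[i+\frac14,i+\frac34]$, for $i=1,\dots,n-1$.
\end{itemize}
Its slope on $E_i$ is $2(\sigma(i+1)-\sigma(i))$, which has absolute value at least $2$.

The set $\{1,\dots,n\}$ is an $n$-periodic orbit of $f$, so Theorem~\ref{th:shar} gives an $m$-periodic orbit $p_j=f^j(p_0)$, $j\ge0$. Since $m\ne n$, it contains no integer. It therefore avoids the flat pieces, which are mapped to integers, and each $p_j$ lies in exactly one interval $E_{i_j}$. The point $p_{j+1}=f(p_j)$ belongs to $(i_{j+1},i_{j+1}+1)$ and lies between the integers $\sigma(i_j)$ and $\sigma(i_j+1)$. Hence $i_j\to i_{j+1}$.

Clearly $m$ is a period of the sequence $(i_j)$. If $k$ is any period of it, then for each $j$ the points $p_j$ and $p_{j+k}$ both lie in $E_{i_j}$, so $f$ at least doubles their distance. After $m$ steps we get
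\[
|p_k-p_0|=|p_{m+k}-p_m|\ge 2^m|p_k-p_0| .
\]
Thus $p_k=p_0$, and $m$ divides $k$.
\end{proof}

\section{Grids}\label{sec:grids}

Let $I\subset\mathbb{R}$ be an interval, $Y\subset\mathbb{R}^{N-1}$ a nonempty compact convex set, and
\[
F:I\times Y\to I\times Y,\qquad F(x,y)=\big(u(x,y),v(x,y)\big),
\]
a continuous map. We keep only the following part of the notion of a contracting grid from \cite{GZ}.

\begin{definition}
A \emph{grid of type $\sigma$} for $F$ is a family of compact intervals $A_1<\dots<A_n$ in $I$, each of positive length, such that
\begin{equation}\label{eq:grid}
u(A_i\times Y)\subset A_{\sigma(i)},\qquad i=1,\dots,n.
\end{equation}
Its \emph{gaps} are the intervals $G_i=[\max A_i,\min A_{i+1}]$, $i=1,\dots,n-1$.
\end{definition}

The gaps are pairwise disjoint, because the $A_i$ have positive length. We use Brouwer's theorem in its usual form: a continuous self-map of a nonempty compact convex subset of a Euclidean space has a fixed point.

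\begin{lemma}\label{lem:orbit}
If $F$ has a grid of type $\sigma$ and $(i_j)$ is a primitive $m$-loop of $\sigma$, then $F$ has an $m$-periodic point $z_0$ with $F^j(z_0)\in G_{i_j}\times Y$ for all $j\ge0$.
\end{lemma}

\begin{proof}
For $j\in\mathbb{Z}_m$ write $G_{i_j}=[a_j,b_j]$, and let $\varepsilon_j=\pm1$ be the sign of $\sigma(i_j+1)-\sigma(i_j)$. We look for the whole orbit at once, as a point $z=(x_j,y_j)_{j\in\mathbb{Z}_m}$ of the compact convex set $K=\prod_{j\in\mathbb{Z}_m}\big([a_j,b_j]\times Y\big)$. For $z\in K$ put
\[
d_j(z)=\varepsilon_j\big(x_{j+1}-u(x_j,y_j)\big).
\]
By \eqref{eq:grid} we have $u(a_j,y_j)\in A_{\sigma(i_j)}$ and $u(b_j,y_j)\in A_{\sigma(i_j+1)}$. Since $i_j\to i_{j+1}$, the gap containing $x_{j+1}$ lies between these two intervals. So $u(a_j,y_j)\le x_{j+1}\le u(b_j,y_j)$ if $\varepsilon_j=1$, and the reverse inequalities hold if $\varepsilon_j=-1$. In both cases
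\begin{equation}\label{eq:sign}
d_j(z)\ge0\quad\text{if }x_j=a_j,\qquad\qquad d_j(z)\le0\quad\text{if }x_j=b_j .
\end{equation}

Let $r_j(t)$ be the point of $[a_j,b_j]$ nearest to $t\in\mathbb{R}$. The continuous map $T:K\to K$ with components
\[
T(z)_j=\Big(r_j\big(x_j+d_j(z)\big),\ v(x_{j-1},y_{j-1})\Big),\qquad j\in\mathbb{Z}_m,
\]
has a fixed point $z$ by Brouwer's theorem. If $d_j(z)>0$, then $x_j<b_j$ by \eqref{eq:sign}, so $r_j(x_j+d_j(z))>x_j$. If $d_j(z)<0$, then $x_j>a_j$, so $r_j(x_j+d_j(z))<x_j$. Both contradict $T(z)=z$. Hence $d_j(z)=0$, that is, $x_{j+1}=u(x_j,y_j)$. The equation $T(z)=z$ also gives $y_{j+1}=v(x_j,y_j)$.

Thus the points $z_j=(x_j,y_j)\in G_{i_j}\times Y$ satisfy $F(z_j)=z_{j+1}$ for all $j\in\mathbb{Z}_m$. If $F^k(z_0)=z_0$, then $z_{j+k}=z_j$ for all $j$. The gaps are disjoint, so $i_{j+k}=i_j$ for all $j$, and $m$ divides $k$.
\end{proof}

\section{The main theorem}\label{sec:main}

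\begin{theorem}\label{th:main}
Let $I$ be an interval and $Y\subset\mathbb{R}^{N-1}$ a nonempty compact convex set. If a continuous map $F:I\times Y\to I\times Y$ has a grid whose type is a cycle of length $n$, then $F$ has an $m$-periodic point for each $m\triangleright n$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:orbit} to the loop given by Lemma~\ref{lem:loop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:GZ}]
Take $Y=\overline{B}$. The intervals $[\xi_i-\delta_i,\xi_i+\delta_i]$, numbered from left to right, form a grid for $F$, so Theorem~\ref{th:main} applies.
\end{proof}

The coordinate-free version \cite[Theorem 20]{GZ} follows in the same way. By definition, a contracting grid comes with a homeomorphism $h$ such that $h^{-1}\circ F\circ h$ maps $[0,4n-2]\times Y$ into itself, where $Y=[-1,1]^{N-1}$, and maps the cubes $[4i-4,4i-2]\times Y$, $i=1,\dots,n$, cyclically into one another. Theorem~\ref{th:main} gives an $m$-periodic point $z_0$ of this map for each $m\triangleright n$, and $h(z_0)$ is $m$-periodic for $F$.

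\begin{remark}\label{rem:disjoint}
Disjointness cannot be dropped from Theorem~\ref{th:GZ}. Take $N=n=3$, $I=[-2,2]$, $R=2$, and $F(x,y)=\big(0,\rho(y)/\max\{1,|y|\}\big)$, where $\rho$ is the rotation of the plane by $2\pi/3$. The other assumptions hold with $\xi_i=0$ and $\delta_i=1$, but the only least periods are $1$ and $3$.
\end{remark}

\begin{remark}
The proof did not use strict inclusions or the $n$-periodic orbit of $F$, and finite dimension entered only through Brouwer's theorem. Suppose that $Y$ is a nonempty closed convex subset of a Banach space and that $v(I\times Y)$ is relatively compact. Replace $Y$ by the closed convex hull of $v(I\times Y)$, which is compact, and Brouwer's theorem by Schauder's, which is the same statement for Banach spaces. The proof of Theorem~\ref{th:main} is then unchanged. An extension to compact maps was first obtained in \cite{GS}, by means of infinite-dimensional covering relations.
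\end{remark}

\section{Application to the R\"ossler system}\label{sec:app}

Let $P$ be the Poincar\'e map of the system
\[
x'=-y-z,\qquad y'=x+0.2\,y,\qquad z'=0.2+z(x-a)
\]
on the half-plane $\{x=0,\ y<0\}$. The computer-assisted part of \cite[Section 6]{GZ}, which we quote and have not repeated, provides contracting grids for $P$ at $a=5.25$ ($n=3$), at $a=4.7$ ($n=5$), and at $a=4.381$ and $a=5.42$ ($n=6$). Given these grids, Theorem~\ref{th:main} recovers the periods found there: all periods in the first case, all periods different from $3$ in the second, and $1$ together with all even periods in the last two.

The stronger conclusion of \cite{GZ} for $a=5.42$ follows from Lemma~\ref{lem:orbit} alone. In that case $\sigma$ sends $1,2,3,4,5,6$ to $6,5,1,2,3,4$ respectively, so $2\to2$, $2\to4$ and $4\to2$, as observed in \cite{GZ}. The constant sequence $2,2,\dots$ is a primitive $1$-loop, and repeating the block $2,\dots,2,4$ of length $m\ge2$ gives a primitive $m$-loop. Hence $P$ has points of all least periods.

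\end{document}
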